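\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathbin{\mbox{\Large$\llcorner$}}}
\newcommand{\Rd}{{\mathcal F}_HE}
\newcommand{\Per}{|\partial_HE|}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\title[A short proof of the area formula for the perimeter]
{A short proof of the area formula for the perimeter measure in stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

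\begin{abstract}
We give a short proof of Magnani's formula for the perimeter measure in terms of the spherical Hausdorff measure, in any stratified group and for any homogeneous distance. The proof needs no parametrization of hypersurfaces and no theorem on the existence of tangent halfspaces. Their place is taken by the fact that a function with zero horizontal gradient on a halfspace is constant there.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the first tasks of Geometric Measure Theory in a new geometry is to compare its notions of area. In Euclidean space, De Giorgi \cite{DeGiorgi} proved that the perimeter of a set, defined through integration by parts, is the Hausdorff measure of its reduced boundary, defined through coverings.

In a noncommutative stratified group $\G$, two of the usual tools for this comparison are missing. Hypersurfaces may have no Lipschitz parametrization, \cite{KirSer}, and the Besicovitch covering theorem may fail, \cite{KorRei}. Nevertheless, by the work of Ambrosio \cite{Amb01}, the perimeter measure $\Per$ of a set $E$ has a density with respect to the spherical Hausdorff measure $\cS_0^{Q-1}$, where $Q$ is the Hausdorff dimension of $\G$. In groups of step two, Franchi, Serapioni and Serra Cassano \cite{FSSCstep2} showed that the reduced boundary $\Rd$ is $\G$-rectifiable, that is, almost all of it is covered by countably many $\G$-regular hypersurfaces. These notions are recalled in Section~\ref{Sect:Notions}.

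Assuming this rectifiability, Magnani computed the density for every homogeneous distance $d$. Let $n$ be the linear dimension of $\G$, let $N(v)$ be the hyperplane orthogonal to a horizontal unit vector $v$, and let $\B(z,r)$ denote the closed balls of $d$. Using the Euclidean Hausdorff measure $\cH^{n-1}$, set
\begin{equation}\label{eq:beta}
\beta(d,v)=\max_{z\in\B(0,1)}\cH^{n-1}\big(\B(z,1)\cap N(v)\big).
\end{equation}

\begin{The}[Area formula, {\cite[Theorem~1.2]{Mag17}}]\label{the:main}
Let $\G$ be a stratified group with a homogeneous distance $d$. If $E\subset\G$ has $h$-finite perimeter and $\Rd$ is $\G$-rectifiable, then
\begin{equation}\label{eq:main}
\Per=\beta(d,\nu_E)\,\cS_0^{Q-1}\res\Rd\,.
\end{equation}
\end{The}

The proof in \cite{Mag17} first treats a single $\G$-regular hypersurface $\Sigma$. The implicit function theorem and the integral formula of \cite{FSSCimpl} write $\Sigma$ as a graph and its perimeter measure $\sigma_\Sigma$ as a parametric integral. A blow-up of this integral gives the spherical Federer density of $\sigma_\Sigma$, and the measure theoretic area formula of \cite{Mag15} then represents $\sigma_\Sigma$. Finally, $\sigma_\Sigma$ is differentiated with respect to $\Per$. This last step uses the asymptotic doubling property of \cite{Amb01} and the theorem of Ambrosio, Kleiner and Le Donne \cite{AKLD}, by which some blow-up of $E$ is a halfspace at almost every point. The locality theorem of Ambrosio and Scienza \cite{AmbSci}, which compares two arbitrary perimeter measures, also builds on \cite{AKLD}.

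Later works have extended the first part of this scheme to intrinsic graphs of higher codimension, \cite{JNGV}, \cite{CorMag}, and to the centered Hausdorff measure, \cite{FSSCcent}, \cite{AntMer}. In a recent preprint, Verzellesi \cite{Ver} proves by a long multiscale argument that the blow-ups of $E$ converge to a halfspace almost everywhere in every stratified group. Hence $\Rd$ is always $\G$-rectifiable, and he obtains the area formula by quoting \cite{Mag17}. We use none of these results.

Our proof blows up $E$ directly and never introduces $\sigma_\Sigma$. The hypersurface only serves to locate the boundary of the limit. At almost every $x\in\Rd\cap\Sigma$, the perimeter of $E$ in $\B(x,r)\sm\Sigma$ is $o(r^{Q-1})$, while $\Sigma$ flattens to a hyperplane. A blow-up of $E$ therefore has no perimeter on either side of this hyperplane, so it is one of the two sides. Thus the rescaled perimeter measures converge weakly to $\cH^{n-1}\res N(\nu_E(x))$. The maximum in \eqref{eq:beta} then comes from the semicontinuity of weak limits on closed and open balls. This is Theorem~\ref{the:blowup}, whose proof takes less than a page.

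The other ingredients are classical, and we include their proofs. Lemma~\ref{lem:DG} is De Giorgi's density estimate, brought to groups in \cite{FSSCstep2} together with the method of blowing up by compactness. Lemma~\ref{lem:Fed} is the case we need of \cite[2.10.17--18]{Federer} and \cite{Mag15}. The idea of using the Federer density, and that of slightly enlarging a ball to bound it from below, are taken from \cite{Mag17}. Flat tangent measures are also the starting point of \cite{AntMer}.

Sections~\ref{Sect:Blowup} and \ref{Sect:Area} prove \eqref{eq:main} on $\Rd$, and also recover the results of \cite{Mag17} on hypersurfaces. It remains to know that $\Per$ vanishes outside $\Rd$. A reader who takes this from \cite{Amb01}, as is done in \cite{Mag17}, can skip Section~\ref{Sect:Conc}, where we give a direct proof. With that section, the only results on stratified groups that we quote are the Sobolev and isoperimetric inequalities, compactness in $BV$ and the first order Taylor formula.

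\section{Notation and standard facts}\label{Sect:Notions}

We identify a stratified group with its Lie algebra $\G=V_1\oplus\cdots\oplus V_\iota$ by exponential coordinates. The dilation $\delta_r$ multiplies $V_j$ by $r^j$, and $Q=\sum_j j\dim V_j$. We write
\[
q=Q-1
\]
and assume $q\ge1$, since for $\G=\R$ both sides of \eqref{eq:main} count the endpoints of finitely many intervals. We fix a scalar product that makes the layers orthogonal. It defines the Lebesgue measure $\cL^n$, which is a left and right Haar measure, and the measure $\cH^{n-1}$, normalized to be the Lebesgue measure on hyperplanes. For a unit vector $v\in V_1$ we set
\[
N(v)=\{y\in\G:\lan y,v\ran=0\}\qquad\mbox{and}\qquad\lambda_v=\cH^{n-1}\res N(v).
\]

Throughout, $d$ is a {\em homogeneous distance}: it is continuous, left invariant, and multiplied by $r$ under $\delta_r$. Its open and closed balls are $B(x,r)$ and $\B(x,r)$, with $r>0$. A closed ball is compact and has volume proportional to $r^Q$. Its diameter is $2r$, because $d(-v,v)=2d(0,v)$ for $v\in V_1$. The maximum in \eqref{eq:beta} exists by upper semicontinuity, and it is positive and finite. Constants denoted by $c$ or $C$ are positive and may change from line to line.

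\begin{Def}[Spherical measure and Federer density]
The spherical Hausdorff measure $\cS=\cS_0^{Q-1}$ is the Borel regular measure
\[
\cS(A)=\sup_{\ep>0}\;\inf\Big\{\sum_i r_i^q:\ A\subset\bigcup_i\B(x_i,r_i),\ r_i\le\ep\Big\}.
\]
The {\em spherical Federer density} of a Radon measure $\mu$ on an open set $\Omega\subset\G$ at a point $x\in\Omega$ is
\begin{equation}\label{eq:theta}
\theta(\mu,x)=\inf_{\ep>0}\;\sup\Big\{\frac{\mu(\B(y,r))}{r^q}:\ x\in\B(y,r),\ r<\ep\Big\}.
\end{equation}
Here and below, $\mu$ is seen as a Borel regular outer measure that vanishes outside $\Omega$.
\end{Def}

Let $X_1,\ldots,X_m$ be the left invariant vector fields that extend an orthonormal basis $e_1,\ldots,e_m$ of $V_1$. Each $X_j$ is divergence free, and its $V_1$ component is constantly $e_j$. The horizontal gradient is $\nabla_Hu=\sum_j(X_ju)e_j$, and we write $D_Hu$ when it is meant in the sense of distributions.

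\begin{Def}[Perimeter and reduced boundary]
A measurable set $E$ has {\em locally finite perimeter} in $\Omega$ if $D_H\one_E$ is a Radon measure in $\Omega$. We then write $D_H\one_E=\nu_E\Per$, where $\Per$ is the total variation and $|\nu_E|=1$, so that
\begin{equation}\label{eq:parts}
\int\ph\,\nu_E\,d\Per=-\int_E\nabla_H\ph\,d\cL^n\qquad\mbox{for all }\ph\in C_c^\infty(\Omega).
\end{equation}
If $\Omega=\G$ and $\Per(\G)<\infty$, then $E$ has {\em $h$-finite perimeter}. The {\em reduced boundary} $\Rd$ is the Borel set of those points $x$ in the support of $\Per$ where the $\Per$-averages of $\nu_E$ over $\B(x,r)$ converge to a unit vector as $r\to0^+$. This vector is denoted by $\nu_E(x)$.
\end{Def}

Since $|a-b|^2=2-2\lan a,b\ran$ for unit vectors, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Leb}
\int_{\B(x,r)}|\nu_E-\nu_E(x)|\,d\Per=o\big(\Per(\B(x,r))\big)\qquad\mbox{for all }x\in\Rd.
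\end{equation}
A $d$-Lipschitz function satisfies $|\nabla_H\ph|\le C\,\mathrm{Lip}(\ph)$ a.e., so by mollification \eqref{eq:parts} also holds for Lipschitz functions with compact support. We will use the cut-off functions
\begin{equation}\label{eq:cutoff}
\ph_{x,r,h}=\min\big\{1,\ h^{-1}\big(r+h-d(x,\cdot)\big)^+\big\},\qquad
|\nabla_H\ph_{x,r,h}|\le\frac Ch\,\one_{\B(x,r+h)\sm\B(x,r)}.
\end{equation}

\begin{Def}[Regular hypersurfaces and rectifiability]
Let $C^1_h(\Omega)$ be the space of continuous functions with continuous horizontal derivatives in $\Omega$. A (parametrized) {\em $\G$-regular hypersurface} is a set $\Sigma=f^{-1}(0)$, where $f$ is of class $C^1_h$ on some open set and $\nabla_Hf$ never vanishes. Its horizontal normal is $\nu_\Sigma=\nabla_Hf/|\nabla_Hf|$. A set is {\em $\G$-rectifiable} if countably many such hypersurfaces cover $\cS$-almost all of it.
\end{Def}

We quote the following standard results.

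\begin{enumerate}
\item[(A)] {\em Sobolev and isoperimetric inequalities.} If $u\in L^1(\G)$ has compact support and $D_Hu$ is a measure, then $\|u\|_{L^{Q/q}}\le C|D_Hu|(\G)$. Moreover, there is $\Lambda\ge1$ such that, for all sets $E$ of $h$-finite perimeter and all balls,
\begin{equation}\label{eq:iso}
\min\big\{\cL^n(\B(x,r)\cap E),\,\cL^n(\B(x,r)\sm E)\big\}^{q/Q}\le C\,\Per(\B(x,\Lambda r)).
\end{equation}
\item[(B)] {\em Compactness.} If $\limsup_k|\partial_HE_k|(B(0,R))<\infty$ for every $R>0$, then a subsequence of $\one_{E_k}$ converges in $L^1_{loc}(\G)$ to the characteristic function of a set.
\item[(C)] {\em Taylor formula.} If $f\in C^1_h(\Omega)$ and $x\in\Omega$, then $\big(f(x\delta_ry)-f(x)\big)/r$ converges to $\lan\nabla_Hf(x),y\ran$ as $r\to0^+$, locally uniformly in $y$.
\end{enumerate}
For (A) and (B) see \cite{GarNhi}. They are stated there for the sub-Riemannian distance, to which $d$ is bi-Lipschitz equivalent. Statement (C) is the stratified mean value inequality \cite[(1.41)]{FS} for the function $f-\lan\nabla_Hf(x),\cdot\ran$. We add two elementary observations.
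\begin{enumerate}
\item[(D)] If $D_Hu=0$ in a connected open set, then $u$ is a.e.\ constant there. Indeed, the $X_j$ and their iterated commutators span every tangent space, so all distributional partial derivatives of $u$ vanish.
\item[(E)] If $w\in V_1$ is a unit vector and $F=\{y:\lan y,w\ran>0\}$, then $D_H\one_F=w\lambda_w$. This is the Euclidean divergence theorem for the fields $\ph X_j$, since $\lan X_j,w\ran=\lan e_j,w\ran$.
\end{enumerate}

\section{Upper blow-up without parametrizations}\label{Sect:Blowup}

In this section $E$ has locally finite perimeter in an open set $\Omega$, and $\mu=\Per$. The first lemma ensures that blow-ups exist and are nontrivial.

\begin{Lem}[Density estimates]\label{lem:DG}
If $x\in\Rd$, then for all small $r>0$ we have
\[
\cL^n(\B(x,r)\cap E)\ge cr^Q,\qquad\cL^n(\B(x,r)\sm E)\ge cr^Q,\qquad\mu(\B(x,r))\le Cr^q.
\]
In particular, $\theta(\mu,x)<\infty$.
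\end{Lem}

\begin{proof}
Set $g(r)=\cL^n(\B(x,r)\cap E)$ and let $r$ be a small radius where the nondecreasing function $g$ is differentiable. We insert $\ph=\ph_{x,r,h}$ in \eqref{eq:parts} and let $h\to0^+$. Since $x\in\Rd$, we obtain
\begin{equation}\label{eq:g}
0<\mu(\B(x,r))\le2\,\Big|\int_{\B(x,r)}\nu_E\,d\mu\Big|\le Cg'(r).
\end{equation}
Next, $D_H(\ph\one_E)=\ph\,\nu_E\,\mu+\one_E\nabla_H\ph\,\cL^n$. The Sobolev inequality for $\ph\one_E$ gives, in the same limit,
\[
g(r)^{q/Q}\le C\big(\mu(\B(x,r))+g'(r)\big)\le Cg'(r).
\]
By \eqref{eq:g}, $g$ is positive. Hence $(g^{1/Q})'\ge c$ for a.e.\ small $r$, and integration yields the first estimate. The second is the first one for $\G\sm E$. Integrating \eqref{eq:g} over $(r,2r)$ we get $r\mu(\B(x,r))\le Cg(2r)\le Cr^Q$, which is the third. Finally, $\theta(\mu,x)$ is finite because every ball of radius $r$ containing $x$ lies in $\B(x,2r)$.
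\end{proof}

\begin{The}[Upper blow-up]\label{the:blowup}
Let $\Sigma$ be a $\G$-regular hypersurface and let $x\in\Rd\cap\Sigma$ satisfy
\begin{equation}\label{eq:off}
\mu(\B(x,r)\sm\Sigma)=o(r^q)\qquad\mbox{as }r\to0^+.
\end{equation}
Then $\theta(\mu,x)=\beta(d,\nu_E(x))$.
\end{The}

\begin{proof}
By a left translation we may assume that $x=0$. We set
\[
v=\nu_E(0),\qquad w=\nu_\Sigma(0),\qquad E_r=\delta_{1/r}E,\qquad\mu_r(A)=r^{-q}\mu(\delta_rA).
\]
A change of variables in \eqref{eq:parts} shows that $D_H\one_{E_r}=(\nu_E\circ\delta_r)\,\mu_r$ in $\delta_{1/r}\Omega$. By Lemma~\ref{lem:DG}, the measures $\mu_r$ stay bounded on each compact set as $r\to0^+$.

\smallskip
{\em Step 1: $\mu_r$ converges weakly to $\lambda_v$.}
By (B), every sequence of radii tending to zero has a subsequence $(r_k)$ such that $\one_{E_{r_k}}\to\one_F$ in $L^1_{loc}(\G)$ for some set $F$. By Lemma~\ref{lem:DG}, neither $F$ nor its complement is negligible.

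Let $K$ be a compact set disjoint from $N(w)$. By (C), the defining function of $\Sigma$ does not vanish on $\delta_rK$ for small $r$, so \eqref{eq:off} gives $\mu_r(K)\to0$. It follows that $D_H\one_F=0$ outside $N(w)$. By (D), $\one_F$ is a.e.\ constant on each of the two open halfspaces bounded by $N(w)$. Hence $F$ is one of them, up to a negligible set. After possibly changing the sign of $w$, (E) gives $D_H\one_F=w\lambda_w$. For every $\ph\in C_c^\infty(\G)$, using \eqref{eq:Leb}, we now have
\[
v\int\ph\,d\mu_{r_k}=\int\ph\,(\nu_E\circ\delta_{r_k})\,d\mu_{r_k}+o(1)
=-\int_{E_{r_k}}\nabla_H\ph\,d\cL^n+o(1)\longrightarrow w\int\ph\,d\lambda_w.
\]
Choosing $\ph\ge0$ with $\ph(0)>0$, we see that the unit vectors $v$ and $w$ coincide. Thus $\mu_{r_k}$ converges weakly to $\lambda_v$. This limit does not depend on the sequence, which proves the claim.

\smallskip
{\em Step 2: computation of the density.}
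The closed balls of radius $r$ containing $0$ are the sets $\delta_r\B(z,1)$ with $z\in\B(0,1)$. Hence there are $r_k\to0^+$ and $z_k\to z$ in $\B(0,1)$ such that $\mu_{r_k}(\B(z_k,1))\to\theta(\mu,0)$. If $s>1$, the compact set $\B(z,s)$ contains $\B(z_k,1)$ for large $k$, therefore
\[
\theta(\mu,0)\le\limsup_{k\to\infty}\mu_{r_k}(\B(z,s))\le\lambda_v(\B(z,s)).
\]
Letting $s\to1^+$, we get $\theta(\mu,0)\le\lambda_v(\B(z,1))\le\beta(d,v)$.

Conversely, take any $z\in\B(0,1)$ and $s>1$. The ball $\delta_r\B(z,s)$ contains $0$ and has radius $sr$, so
\[
s^q\,\theta(\mu,0)\ge\liminf_{r\to0^+}\mu_r(B(z,s))\ge\lambda_v(B(z,s))\ge\lambda_v(\B(z,1)).
\]
Letting $s\to1^+$ and maximizing over $z$, we get $\theta(\mu,0)\ge\beta(d,v)$.
\end{proof}

\section{Area formulae for sets and hypersurfaces}\label{Sect:Area}

One covering argument both verifies the hypothesis \eqref{eq:off} and turns the density into an integral formula.

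\begin{Lem}[\cite{Federer}, \cite{Mag15}]\label{lem:Fed}
Let $\mu$ be a Radon measure on $\Omega$, let $\theta=\theta(\mu,\cdot)$, $A\subset\Omega$ and $t>0$.
\begin{enumerate}
\item[(i)] If $\theta<t$ on $A$, then $\mu(A)\le t\,\cS(A)$.
\item[(ii)] If $\theta>t$ on $A$, then $\mu(A)\ge t\,\cS(A)$.
\item[(iii)] If $A$ is Borel, then $\mu(\B(x,r)\sm A)=o(r^q)$ for $\cS$-a.e.\ $x\in A$.
\item[(iv)] The function $\theta$ is Borel. If $A$ is Borel and $0<\theta<\infty$ on $A$, then $\mu(A)=\int_A\theta\,d\cS$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $A_k$ be the set of $x\in A$ such that every closed ball of radius $r\le1/k$ containing $x$ has measure at most $tr^q$. The definition of $\cS$ gives $\mu(A_k)\le t\,\cS(A)$, and the sets $A_k$ increase to $A$.

(ii) We may assume that $\mu(A)<\infty$. Fix $\ep>0$ and an open set $U$ of finite measure with $A\subset U\subset\Omega$. Consider the closed balls in $U$ with radius $r\le\ep$ and measure greater than $tr^q$. Each point of $A$ lies in arbitrarily small balls of this family. The $5r$-covering lemma selects countably many disjoint members $\B_i=\B(x_i,r_i)$ such that every member meets some $\B_i$ and lies in the corresponding $\B(x_i,5r_i)$. In particular, $t\sum_ir_i^q\le\mu(U)<\infty$. A point of $A$ outside the closed set $\B_1\cup\cdots\cup\B_k$ lies in a member that misses this set, hence
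\[
A\subset\bigcup_{i\le k}\B(x_i,r_i)\cup\bigcup_{i>k}\B(x_i,5r_i).
\]
The $q$-th powers of these radii add up to at most $\mu(U)/t+5^q\sum_{i>k}r_i^q$. We let $k\to\infty$, then $\ep\to0^+$, and take the infimum over $U$.

(iii) Let $\mu'=\mu\res(\Omega\sm A)$. Since $\mu'(A)=0$, part (ii) shows that $\{x\in A:\theta(\mu',x)>t\}$ is $\cS$-negligible for every $t>0$.

(iv) Since $B(y,r)\subset\B(y,r)\subset B(y,s)$ for $r<s$, the supremum in \eqref{eq:theta} does not change if we use open balls. It is therefore lower semicontinuous in $x$, and $\theta$ is Borel. For $\tau>1$ and $k\in\Z$, let $A_k=A\cap\{\tau^k\le\theta<\tau^{k+1}\}$. By (i) and (ii), $\mu(A_k)$ lies between $\tau^{k-1}\cS(A_k)$ and $\tau^{k+1}\cS(A_k)$, and so does $\int_{A_k}\theta\,d\cS$. We sum over $k$ and let $\tau\to1^+$.
\end{proof}

\begin{The}[Area formula on the reduced boundary]\label{the:area}
If $E$ has locally finite perimeter in $\Omega$ and $A\subset\Rd$ is a $\G$-rectifiable Borel set, then
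\[
\Per(A)=\int_A\beta(d,\nu_E)\,d\cS.
\]
\end{The}

\begin{proof}
Let $\mu=\Per$ and let the $\G$-regular hypersurfaces $\Sigma_j$ cover $\cS$-almost all of $A$. By Lemma~\ref{lem:Fed}(iii), condition \eqref{eq:off} holds for $\Sigma_j$ at $\cS$-a.e.\ point of $\Sigma_j\cap\Omega$. By Theorem~\ref{the:blowup}, there is then a Borel set $Z\subset A$ with $\cS(Z)=0$ such that
\[
\theta(\mu,\cdot)=\beta(d,\nu_E)\in(0,\infty)\qquad\mbox{on }A\sm Z.
\]
By Lemma~\ref{lem:DG} the density is finite on $Z$, so Lemma~\ref{lem:Fed}(i), applied to the sets $Z\cap\{\theta(\mu,\cdot)<k\}$, gives $\mu(Z)=0$. We conclude by applying Lemma~\ref{lem:Fed}(iv) to $A\sm Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Theorem~\ref{the:area}, the two sides of \eqref{eq:main} agree on all Borel subsets of $\Rd$. Moreover, $\Per(\G\sm\Rd)=0$, by \cite{Amb01} or by Theorem~\ref{the:conc} below.
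\end{proof}

The results on hypersurfaces from which the original proof starts, namely Theorems~3.1 and 4.1 of \cite{Mag17}, now become consequences.

\begin{The}[Regular hypersurfaces]\label{the:Sigma}
Let $\Sigma$ be a $\G$-regular hypersurface defined by $f\in C^1_h(\Omega)$. Then $E=\{f<0\}$ has locally finite perimeter in $\Omega$, and $\sigma_\Sigma=\Per$ satisfies
\[
\theta(\sigma_\Sigma,x)=\beta(d,\nu_\Sigma(x))\quad\mbox{for every }x\in\Sigma,\qquad
\sigma_\Sigma=\beta(d,\nu_\Sigma)\,\cS\res\Sigma.
\]
\end{The}

\begin{proof}
The field $\nu=\nabla_Hf/|\nabla_Hf|$ is continuous in $\Omega$. Let $\eta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Then $u_k=\eta(kf)$ tends to $\one_E$ pointwise and $\nabla_Hu_k=-\nu\,|\nabla_Hu_k|$. Each point of $\Omega$ has a neighborhood where $\lan\nu,v\ran\ge1/2$ for a fixed unit vector $v\in V_1$. For a test function $\ph\ge0$ supported there,
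\[
\frac12\int\ph\,|\nabla_Hu_k|\,d\cL^n\le-\int\ph\,\lan\nabla_Hu_k,v\ran\,d\cL^n
=\int u_k\lan\nabla_H\ph,v\ran\,d\cL^n\le\|\nabla_H\ph\|_{L^1}.
\]
Hence a subsequence of $|\nabla_Hu_k|\,\cL^n$ converges weakly to a Radon measure $\sigma$, and $D_H\one_E=-\nu\sigma$. So $\Per=\sigma$ and $\nu_E=-\nu$. As $\nu$ is continuous, $\Rd$ is the support of $\sigma$. This support lies in $\Sigma$, since $\one_E$ is locally constant elsewhere. It is all of $\Sigma$ by (D), since $f$ takes both signs near each point of $\Sigma$. Condition \eqref{eq:off} is now trivial, and Theorems~\ref{the:blowup} and \ref{the:area} apply.
\end{proof}

\begin{Rem}
The role of the shape of the unit ball follows as in \cite{Mag17}. Left translation by $z^{-1}$ maps $N(v)$ onto the parallel hyperplane through $z^{-1}$ with Jacobian one. Hence $\beta(d,v)$ is the largest area of a section of $\B(0,1)$ parallel to $N(v)$. If $\B(0,1)=-\B(0,1)$ is convex, the central section is the largest, by the Brunn--Minkowski inequality. If $\B(0,1)$ is invariant under orthogonal maps that act transitively on the unit sphere of $V_1$, then $\beta(d,\cdot)$ is constant, and Theorem~\ref{the:main} gives \cite[Theorem~1.3]{Mag17}.
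\end{Rem}

\section{Concentration on the reduced boundary}\label{Sect:Conc}

The next theorem is usually derived from the asymptotic doubling property, which Ambrosio proved in metric spaces from the isoperimetric inequality and the lower semicontinuity of the perimeter. We rely on the same two facts. In a group, convolution and formula \eqref{eq:parts} allow for a brief argument.

\begin{The}[\cite{Amb01}]\label{the:conc}
If $E$ has $h$-finite perimeter, then $\Per(\G\sm\Rd)=0$.
\end{The}

\begin{proof}
Let $\mu=\Per$, let $\nu$ be a Borel unit field with $D_H\one_E=\nu\mu$, and set
\[
p(x,r)=\frac{\mu(\B(x,r))}{r^q},\qquad
M(x,r)=\frac{\min\{\cL^n(\B(x,r)\cap E),\,\cL^n(\B(x,r)\sm E)\}}{r^Q}.
\]
By \eqref{eq:iso} we have $M(x,r)\le Cp(x,\Lambda r)^{Q/q}$. As $M$ is bounded, also $M(x,r)\le Cp(x,\Lambda r)$. We will show that $\mu$-a.e.\ $x$ satisfies
\begin{equation}\label{eq:weakLeb}
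\int_{\B(x,r)}|\nu-\nu(x)|\,d\mu=o\big(\mu(\B(x,r))+r^q\big)
\end{equation}
and $\liminf_{r\to0^+}p(x,r)>0$. At such a point the averages of $\nu$ converge to $\nu(x)$, so $x\in\Rd$.

\smallskip
{\em Step 1: \eqref{eq:weakLeb} holds $\mu$-a.e.}
Let $K$ be compact with $\cS(K)=0$. Cover it by finitely many balls $\B(x_i,r_i)$ meeting $K$, with $\sum_ir_i^q<\ep$, and let $\ph=\max_i\ph_{x_i,r_i,r_i}$. By \eqref{eq:parts} and \eqref{eq:cutoff}, $|\int\ph\,\nu\,d\mu|\le C\ep$. As $\ep\to0^+$ we have $\ph\to\one_K$ pointwise, so $D_H\one_E(K)=0$. By inner regularity, every $\cS$-negligible set is $\mu$-negligible.

By Lusin's theorem, $\mu$-almost all of $\G$ is covered by countably many compact sets $A$ such that $\nu|_A$ is continuous. For $x\in A$, the part of the integral in \eqref{eq:weakLeb} over $A$ is $o(\mu(\B(x,r)))$. By Lemma~\ref{lem:Fed}(iii), the remaining part is $o(r^q)$ for $\cS$-a.e., hence for $\mu$-a.e., $x\in A$.

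\smallskip
{\em Step 2: $\limsup_{r\to0^+}p(x,r)>0$ for $\mu$-a.e.\ $x$.}
By Egorov's theorem along dyadic radii, it suffices to prove that $\mu(K)=0$ when $K$ is compact and $p(\cdot,r)\to0$ uniformly on $K$. Take $\rho\in C_c^\infty(B(0,1))$, nonnegative and with integral one, and set
\[
u_r(y)=r^{-Q}\int_E\rho\big(\delta_{1/r}(z^{-1}y)\big)\,d\cL^n(z).
\]
The same integral over $\G\sm E$ gives $1-u_r(y)$, therefore
\[
\min\{u_r(y),1-u_r(y)\}+r|\nabla_Hu_r(y)|\le CM(y,r)\le Cp(y,\Lambda r).
\]
Let $\eta$ be smooth, equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. Then $\eta\circ u_r\to\one_E$ in $L^1_{loc}(\G)$. If $\B(y,\Lambda r)$ meets $K$, then $p(y,\Lambda r)\le2^q\sup_Kp(\cdot,2\Lambda r)$, which forces $\eta'(u_r(y))=0$ when $r$ is small. Hence, for small $r$ and all $y\in\G$,
\[
|\nabla_H(\eta\circ u_r)(y)|\le Cr^{-Q}\mu\big(\B(y,\Lambda r)\sm K\big).
\]
Let $K_s$ be the open $s$-neighborhood of $K$. The lower semicontinuity of the total variation and Fubini's theorem yield
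\[
\mu(K)\le\mu(K_s)\le\liminf_{r\to0^+}\int_{K_s}|\nabla_H(\eta\circ u_r)|\,d\cL^n\le C\mu(K_{2s}\sm K),
\]
and the last term tends to zero as $s\to0^+$.

\smallskip
{\em Step 3: if \eqref{eq:weakLeb} holds and $\liminf_{r\to0^+}p(x,r)=0$, then $p(x,r)\to0$.}
Let $\ph=\ph_{x,r,r}$. Formula \eqref{eq:parts}, for $E$ and for $\G\sm E$, gives $|\int\ph\,\nu\,d\mu|\le Cr^qM(x,2r)$. Therefore
\[
\mu(\B(x,r))\le\Big|\int\ph\,\nu(x)\,d\mu\Big|\le Cr^qM(x,2r)+\int_{\B(x,2r)}|\nu-\nu(x)|\,d\mu.
\]
With $\kappa=2\Lambda$, this and \eqref{eq:weakLeb} imply
\[
p(x,r)\le C\,p(x,\kappa r)^{Q/q}+o(1)\big(1+p(x,\kappa r)\big).
\]
Take any $\ep>0$ so small that $C\ep^{Q/q}\le\ep/2$. For all small $r$, the inequality $p(x,\kappa r)\le\ep$ then implies $p(x,r)\le\ep$. Since the lower limit is zero, $p(x,\cdot)\le\ep$ along a geometric sequence of ratio $1/\kappa$. Hence $\limsup_{r\to0^+}p(x,r)\le\kappa^q\ep$, and the claim follows as $\ep\to0^+$.

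\smallskip
Together, the three steps show that $\liminf_{r\to0^+}p(x,r)>0$ for $\mu$-a.e.\ $x$.
\end{proof}

\end{document}
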